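\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\Lc}{\Lambda^{\mathrm{cyc}}}
\newcommand{\Lf}{\Lambda^{\mathrm{fin}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}

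\begin{document}

\title{Seifert hypersurfaces of 2-knots and Chern-Simons values on finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a homology $3$-sphere $Y$ be a Seifert hypersurface of a smooth $2$-knot, and suppose that one of the instanton invariants $r_s(Y)$, $\Gamma_{-Y}(k)$ is finite. Taniguchi related this number to representations of finite cyclic covers of the knot complement, under a finiteness assumption on the Chern-Simons functional. We give a version without that assumption. If the number is rational, it is the Chern-Simons value of an $SU(N)$-representation of a finite cyclic cover, and of an irreducible $SU(2)$-representation of a finite cover. If it is irrational, every rational number is such a value. In both cases the knot group has a non-solvable finite quotient. An example shows that one cannot keep both $SU(2)$ and cyclic covers, even in the Morse-Bott case. We also treat Seifert hypersurfaces which are not homology spheres. The proofs combine filtered instanton homology with reduction modulo primes.
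\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chern-Simons values for oriented 2-knots}

By a $2$-knot we mean a smoothly embedded oriented $2$-sphere $K\subset S^4$. A closed connected oriented $3$-manifold $Y$ is a \emph{Seifert hypersurface} of $K$ if $K$ is the oriented boundary of a smoothly embedded punctured copy of $Y$. In the topological category, every homology $3$-sphere is a Seifert hypersurface of the unknot (\cite{Fre}). Taniguchi (\cite{T}) found that a smooth Seifert hypersurface can force the knot group to have non-abelian representations.

Let $X(K)$ be the homology $S^1\times S^3$ obtained by surgery on $K$. Its fundamental group is the knot group $G(K)$. Let $G_j(K)$ be the kernel of $G(K)\to\Z\to\Z/j\Z$. For a subgroup $H\subset G(K)$ of finite index, the restriction of $G(K)\to\Z$ to $H$ is a positive multiple of a primitive class in the first cohomology of the corresponding cover. For $\rho\colon H\to SU(N)$, we define $\cs(\rho)\in\R/\Z$ to be the Chern-Simons invariant of $\rho$ on a hypersurface dual to this class. For $H=G_j(K)$ and $N=2$, this is the functional $\cs_{K,j}$ of \cite{T}.

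Throughout the paper, $\rr$ denotes one of the invariants
\[
\rr(Y)=r_s(Y)\quad(s\in[-\infty,0]),\qquad \rr(Y)=\Gamma_{-Y}(k)\quad(k\in\Z_{>0})
\]
of oriented homology $3$-spheres, due to Nozaki-Sato-Taniguchi (\cite{NST}) and Daemi (\cite{D}). They take values in $(0,\infty]$. If the Fr\o yshov invariant $h(Y)$ is negative, then $r_s(Y)<\infty$ for all $s$. When we compare a real number with Chern-Simons values, we reduce it modulo $\Z$.

The main theorem of \cite{T} (Theorems 1.6 and 1.8 there) concerns a Seifert hypersurface $Y$ with $\rr(Y)<\infty$. It assumes that a certain count $l$ of perturbed flat connections on $Y$ is finite. It asserts that $\rr(Y)$ is a value of $\cs_{K,j}$, and that $G_j(K)$ has an irreducible $SU(2)$-representation, for some $j\le l$.

\begin{prob}
What does $\rr(Y)<\infty$ alone imply about the knot group and its subgroups of finite index?
\end{prob}

We show that one may keep either the cyclic covers or the group $SU(2)$, but not both.

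\begin{defn}
Let $\Lc_K\subset\Q/\Z$ be the set of values $\cs(\rho)$, where $\rho\colon G_j(K)\to SU(N)$ has finite non-abelian image and $j,N$ are arbitrary. Let $\Lf_K\subset\Q/\Z$ be the set of values $\cs(\rho)$, where $\rho\colon H\to SU(2)$ is irreducible with finite image and $H\subset G(K)$ has finite index.
\end{defn}

Both sets are contained in $\{0\}$ for a ribbon $2$-knot, which has a connected sum of copies of $S^1\times S^2$ as a Seifert hypersurface. Our main result is the following.

\begin{thm}\label{main}
Let a homology $3$-sphere $Y$ be a Seifert hypersurface of $K$, and suppose that $r=\rr(Y)$ is finite.
\begin{enumerate}
\item If $r$ is rational, then $r\in\Lc_K\cap\Lf_K$.
\item If $r$ is irrational, then $\Lc_K=\Lf_K=\Q/\Z$.
\end{enumerate}
In particular, $r$ always lies in the closure of both sets.
\end{thm}

It is not known whether $\rr(Y)$ can be irrational. The next theorem gives representations of the knot group itself.

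\begin{thm}\label{rep}
Under the assumptions of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item For all but finitely many primes $p$, there are $j\ge1$ and a representation $G_j(K)\to SL_2(\Fb)$ whose restriction to $\pi_1(Y)$ is irreducible.
\item The group $G(K)$ has a non-solvable finite quotient.
\item The group $G(K)$ has an irreducible $SU(N)$-representation for some $N\ge2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
If all finite quotients of $G(K)$ are solvable, then $h(Y)=0$ for every homology $3$-sphere $Y$ which is a Seifert hypersurface of $K$.
\end{cor}

The form of these statements is forced by the following example.

\begin{thm}\label{sharp}
There is a fibered $2$-knot $K\subset S^4$ with the following properties. Its closed fiber $Y$ is a homology $3$-sphere with $h(Y)<0$ and with Morse-Bott Chern-Simons functional. For every $j\geq1$, every representation $G_j(K)\to SL_2(\C)$ has abelian image.
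\end{thm}

So we cannot require $N=2$ in $\Lc_K$, or cyclic covers in $\Lf_K$, even if infinite images are allowed. Also, Theorem \ref{rep}(1) fails in characteristic zero. The example shows moreover that the Morse-Bott condition does not suffice for \cite[Theorem 1.8]{T}; see Remark \ref{gap}. Our proofs do not use the theorems of \cite{T}.

\subsection{General Seifert hypersurfaces}

The results of \cite{T} require $Y$ to be a homology sphere. We relax this as well. A cobordism from $Y$ to $Y'$ has oriented boundary $Y\amalg-Y'$. Let $e(Y)$ be the exponent of the torsion subgroup of $H_1(Y;\Z)$.

\begin{defn}
A connected cobordism $V$ between $Y$ and a homology $3$-sphere, in either direction, is \emph{admissible} if its intersection form is negative semidefinite and $H_1(Y;\Q)\to H_1(V;\Q)$ is injective.
\end{defn}

\begin{thm}\label{general}
Let $Y$ be any Seifert hypersurface of $K$. Suppose there are admissible cobordisms from a homology sphere $Y_+$ to $Y$, and from $Y$ to a homology sphere $Y_-$. Put $r_\pm=\rr(Y_\pm)$. Suppose that $r_+<\infty$ and that $[r_-,r_+]$ contains no integer multiple of $1/e(Y)$. Then there is $r\in[r_-,r_+]$ with the following properties.
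\begin{enumerate}
\item The conclusions of Theorem \ref{main} and Theorem \ref{rep}(1) hold.
\item If $Y$ has only $l<\infty$ conjugacy classes of irreducible $SU(2)$-representations with Chern-Simons value $r$, then $r=\cs(\rho)$ for an irreducible $\rho\colon G_j(K)\to SU(2)$ with $j\le l$.
\end{enumerate}
If $Y$ is a rational homology sphere, then $Y_-$ always exists, so it is enough to have $Y_+$ with $r_+<1/e(Y)$.
\end{thm}

Part (2) is the type of conclusion found in \cite{T}. It applies, for example, to infinitely many Seifert fibered rational homology spheres which are not integral homology spheres (Example \ref{trefoil}).

\subsection{Embeddings into negative definite 4-manifolds}

The definitions above make sense for a non-separating hypersurface $Y$ in a closed $4$-manifold $X$. One replaces $G(K)\to\Z$ by the homomorphism $\pi_1(X)\to\Z$ dual to $Y$.

\begin{thm}\label{emb}
Let $X$ be a closed connected oriented negative definite $4$-manifold containing a homology $3$-sphere $Y$ with $\rr(Y)<\infty$. Then $Y$ is non-separating, and Theorem \ref{main} and Theorem \ref{rep}(1), (2) hold with $\pi_1(X)$ in place of $G(K)$. Theorem \ref{general} holds in the same way for non-separating rational homology spheres in $X$.
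\end{thm}

We obtain no bound on $j$, $N$ or the index of $H$ in Theorem \ref{main}. We do not know whether $N$ can be bounded, or whether the second cobordism in Theorem \ref{general} can be omitted when $b_1(Y)>0$.

The proofs have two steps. First, Floer theory gives flat connections on arbitrarily long pieces of the infinite cyclic cover. This develops arguments of \cite[Theorem 3]{D}, \cite[Theorem 3.7]{NST} and \cite[Section 7]{T}. Second, we make these connections periodic by reducing them modulo primes, and we follow their Chern-Simons values through the reduction. Periodic points come from a theorem of Hrushovski (\cite{Hr}, \cite{V}); this use of Frobenius goes back to Fakhruddin (\cite{Fa}) and Borisov-Sapir (\cite{BoS}). Chern-Simons values are followed by means of classes in $K_3$, as in Jones-Westbury (\cite{JW}). Mares-Nozaki-Taniguchi (\cite{MNT}) recently combined $r_0$ with Galois conjugation of representations. Reductions of $K_3$-classes appear in \cite{CGZ}, and $SU(2)$ Chern-Simons theory is compared with $SL_2(\F_q)$ gauge theory in \cite{NPQ}.

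The paper is organized as follows. Section \ref{Prelim} collects the facts we need. Section \ref{Conv} contains the gauge theory and Section \ref{Red} the arithmetic. The main theorems are proved in Section \ref{Proofs}. Section \ref{Ex} gives examples and proves Theorem \ref{sharp}.

\section{Preliminaries}\label{Prelim}

\subsection{Chains of representations}

Let $X$ be a closed connected oriented $4$-manifold and $Y\subset X$ a connected oriented non-separating hypersurface. Cutting along $Y$ gives a cobordism $W$ from $Y$ to itself. Let $W^n$ be the composite of $n$ copies of $W$. Gluing the ends of $W^j$ gives the $j$-fold cyclic cover $X_j$. Fix an arc joining base points on the two ends of $W$, and let $i_0,i_1\colon\pi_1(Y)\to\pi_1(W)$ be the two induced maps.

A \emph{chain} over a group $S$ is a sequence of homomorphisms $\rho_n\colon\pi_1(W)\to S$ with $\rho_n i_1=\rho_{n+1}i_0$. (Compare the representation shift of \cite{SW}.) Its \emph{slices} are the representations $x_n=\rho_ni_0=\rho_{n-1}i_1$ of $\pi_1(Y)$. A chain of length $n$ is the same as a representation of $\pi_1(W^n)$. If $x_0$ and $x_j$ are conjugate, we obtain a representation of $\pi_1(X_j)$. If $x_0=x_j$, we can choose it to kill a loop which meets a lift of $Y$ once.

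All slices of an $SU(2)$-chain have the same Chern-Simons value, which we call the \emph{value} of the chain. A reducible $SU(2)$-representation of $\pi_1(Y)$ has Chern-Simons value in $\frac1{e(Y)}\Z$, since this value is a self-linking number up to sign.

\begin{defn}
An infinite $SU(2)$-chain $(\rho_n)_{n\ge0}$ is \emph{essential} if the set of $n$ for which $x_n$ is irreducible has positive upper density.
\end{defn}

\begin{ass}\label{assW}
For every $n$, the intersection form of $W^n$ is negative semidefinite, and $H_1(\partial W^n;\Q)\to H_1(W^n;\Q)$ is onto.
\end{ass}

\begin{lem}\label{knotW}
Assumption \ref{assW} holds when $X=X(K)$ and $Y$ is any Seifert hypersurface of $K$.
\end{lem}
\begin{proof}
We use rational coefficients. By \cite{Mi}, the infinite cyclic cover $\widetilde X$ has finite dimensional homology and $H_3(\widetilde X)\cong\Q$. So $H_2(\widetilde X)$ is carried by a compact set, and hence by every translate of that set. Thus the intersection forms of $\widetilde X$ and $W^n$ vanish. Since $H_4(\widetilde X,W^n)=0$, we have $b_3(W^n)\le1$. Therefore the surjection $H^3(W^n)\cong H_1(W^n,\partial W^n)\to\widetilde H_0(\partial W^n)\cong\Q$ is injective. The exact sequence of the pair gives the second condition.
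\end{proof}

\subsection{The invariants $r_s(Y)$ and $\Gamma_{-Y}(k)$}

We recall material from \cite{Do}, \cite{Fr}, \cite[Sections 2, 3]{D} and \cite[Sections 2, 3]{NST}. We follow the sign conventions of \cite{NST}, so the Chern-Simons functional decreases along instantons.

Let $Y$ be a homology sphere and $\pi$ a small non-degenerate regular perturbation. Consider $\cs_\pi$ on the space of connections modulo gauge transformations of degree zero. Its irreducible critical points generate a $\Z$-graded complex $(C_*(Y),d)$ over $\Q$. Let $F_t$ be the subcomplex generated by those with $\cs_\pi<t$. There is an operator $U$ of degree $-4$. There are also operators $D_1$ and $D_2$ counting trajectories to and from the trivial connection $\theta$. The operator $D_1$ is supported in degrees $1$ mod $8$. Up to signs, which will not matter,
\[
D_1d=0,\qquad dU-Ud=D_2D_1.
\]

Let $Z$ be a negative definite cobordism from $Y$ to a homology sphere $Y'$, with $b_1(Z)=0$. Counting perturbed instantons on $Z$ with cylindrical ends gives a chain map $\Phi\colon C_*(Y)\to C_*(Y')$. It raises the filtration by an amount which tends to zero with the perturbations. Again up to signs,
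\begin{equation}\label{rel}
D_1\Phi=cD_1+\Delta_1d,\qquad U\Phi-\Phi U=d\mu+\mu d+\Delta_2D_1+D_2\Delta_1
\end{equation}
for certain operators $\Delta_1,\Delta_2,\mu$, where $c=|H_1(Z;\Z)|$. The operator $\Delta_1$ counts instantons on $Z$ ending at $\theta$ and is supported in degrees $0$ mod $8$. In degree $0$ it vanishes on $F_t$ for any fixed $t<0$, once the perturbations are small.

Fix $\delta>0$ which is small compared with the gaps between the critical values involved, and between these and $s$. Perturbations are always small compared with $\delta$. We call $\alpha\in C_*(Y)$ \emph{special} in the following cases.
\begin{itemize}
\item For $\rr=r_s$: $\alpha\in C_1(Y)$, $d\alpha\in F_{s-\delta}$ and $D_1\alpha\ne0$. Here $F_{-\infty}=0$.
\item For $\rr(Y)=\Gamma_{-Y}(k)$: $\alpha\in C_{4k-3}(Y)$, $d\alpha=0$, $D_1U^i\alpha=0$ for $0\le i<k-1$, and $D_1U^{k-1}\alpha\neq0$.
\end{itemize}
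The definitions of both invariants then read
\begin{equation}\label{defr}
\rr(Y)=\lim_{\pi\to0}\ \inf\{t\mid F_t\text{ contains a special element}\}.
\end{equation}
(Daemi works over a Novikov field. Passing to homogeneous components gives this form.) If $\rr(Y)$ is finite, it is a positive critical value of $\cs$.

\begin{lem}\label{special}
The sum of a special element and a boundary is special. The map $\Phi$ takes special elements to special elements.
\end{lem}
\begin{proof}
For $r_s$, this follows from $D_1d=0$ and the first relation in \eqref{rel}.

For $\Gamma$, note that $U$ takes boundaries of degree $1$ mod $4$ to boundaries, because $D_1$ vanishes in degrees $2$ mod $4$. This gives the first claim. Now let $\alpha$ be special. For $i\le k-1$, the element $U^i\alpha$ is a cycle of degree $1$ mod $4$, so $\Delta_1$ kills it. By \eqref{rel} and induction, $U^i\Phi\alpha-\Phi U^i\alpha$ is a boundary for $i\le k-1$. Hence $D_1U^i\Phi\alpha=\pm c\,D_1U^i\alpha$ in this range.
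\end{proof}

\subsection{Chern-Simons classes and $K_3$}

We fix $\Qb\subset\C$. For a place $\p$ of $\Qb$ above $p$, let $\mathcal O_\p$ be its valuation ring. This ring is henselian with residue field $\Fb$. We use the following known facts.

\begin{itemize}
\item[(K1)] (See \cite[Chapters III--VI]{W}.) For $R=\Qb,\mathcal O_\p,\Fb$ we have $K_2(R)=0$, and so $K_3(R)=H_3(SL(R);\Z)$. By Soul\'e's theorem, $K_3(R)\cong K_3(L)$ for every ring $R$ of $S$-integers in a number field $L$. Hence $K_3(\mathcal O_\p)\cong K_3(\Qb)$, and there is a reduction homomorphism $K_3(\Qb)\to K_3(\Fb)$, written $\xi\mapsto\xi_\p$.

\item[(K2)] (See \cite{CS}, \cite{Du}, \cite{JW}, \cite{W}.) For $x\colon\pi_1(Y)\to SL_2(R)$, put $[x]=x_*[Y]\in H_3(SL(R);\Z)$. There is a Cheeger-Chern-Simons homomorphism $\hat c\colon H_3(SL(\C);\Z)\to\C/\Z$ with $\hat c[x]=\cs(x)$ for unitary $x$. The function $\hat c[x]$ is locally constant on $\Hom(\pi_1(Y),SL_2(\C))$. By Borel's theorem, $\xi\in K_3(\Qb)$ is torsion if $\hat c(\sigma\xi)$ is real for all $\sigma\in\operatorname{Gal}(\Qb/\Q)$. The map $\hat c$ takes the torsion subgroup of $K_3(\Qb)$ isomorphically onto $\Q/\Z$. The elements of order dividing $n$ come from $H_3(\mu_n)$ through $\zeta\mapsto\diag(\zeta,\zeta^{-1})$.

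\item[(K3)] (See \cite{Le}, \cite{MS}, \cite{W}.) For $\Z[1/\ell]$-algebras $R$ there are natural \'etale Chern class homomorphisms $K_3(R)\to H^1(R,\Z_\ell(2))$. If $R$ is a finite field or a totally imaginary number field, the induced map on $K_3(R)\otimes\Z_\ell$ is injective.
\end{itemize}

For a finite group $Q$ we have $H^4(Q;\Z)=\Hom(H_3(Q;\Z),\Q/\Z)$. We choose the sign so that Chern-Simons invariants of special unitary representations of $Q$ are given by the class $c_2$.

The place $\p$ identifies $\Fb^\times$ with the group of complex roots of unity of order prime to $p$. For a finite group $Q\subset SL_n(\Fb)$, the sum of the lifted eigenvalues is the character of a virtual complex representation $B$, the \emph{Brauer lift} (\cite{Gr}). If $p\nmid|Q|$, it is a genuine representation in $SU(n)$, and it is irreducible when $Q$ is. The classes $c_2(B)$ are compatible with inclusions and stabilization. So they define a homomorphism
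\[
\beta_\p\colon K_3(\Fb)=H_3(SL(\Fb);\Z)\to\Q/\Z .
\]
The last sentence of (K2) shows that
\begin{equation}\label{tors}
\beta_\p(\tau_\p)=\hat c(\tau)\quad\text{if $\tau\in K_3(\Qb)$ has finite order prime to $p$.}
\end{equation}

\section{Convergence theorem}\label{Conv}

In this section $(X,Y)$ satisfies Assumption \ref{assW}. We fix a metric on $W$ which is a product near the boundary, and we use it on every copy of $W$.

We need the following consequence of Uhlenbeck's theorem (\cite{U}) and elliptic estimates.
\begin{itemize}
\item[(U)] Let $A_n$ be $SU(2)$-connections on a compact $4$-manifold with $\|F_{A_n}\|_{L^2}\to0$ and $\|F^+_{A_n}\|_{L^\infty}\to0$. After gauge transformations, a subsequence converges to a flat connection. The convergence is weak in $L^p_1$ on interior compact sets, for every $p<\infty$. In particular, Chern-Simons values on interior hypersurfaces converge modulo $\Z$.
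\end{itemize}
This applies to perturbed instantons, because the $L^\infty$-norm of a holonomy perturbation term tends to zero with the perturbation, uniformly in the connection.

\begin{thm}\label{sandwich}
Let $V_+$ be an admissible cobordism from $Y_+$ to $Y$, and $V_-$ an admissible cobordism from $Y$ to $Y_-$. Put $r_\pm=\rr(Y_\pm)$ and suppose $r_+<\infty$. Then there is an infinite $SU(2)$-chain with value in $[r_-,r_+]$.
\end{thm}
\begin{proof}
Fix $m\geq1$. For $n\ge1$, consider $Z=V_+\cup W^{n(m+2)}\cup V_-$. By admissibility and the Mayer-Vietoris sequence, $H_2(Z;\Q)$ is generated by the second homology of the three pieces. So $Z$ is negative semidefinite. Since its boundary consists of homology spheres, it is negative definite. By Assumption \ref{assW}, a basis of $H_1(Z;\Q)$ is represented by loops in $V_+\cup V_-$. Surgery on these loops gives a negative definite cobordism $Z_n$ with $b_1(Z_n)=0$. It still contains $n$ consecutive blocks $W^{m+2}$.

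By \eqref{defr} there is a special element $\alpha$ for $Y_+$ whose generators satisfy $\cs_\pi\le r_++o(1)$. Here $o(1)$ tends to zero with the perturbations. By Lemma \ref{special}, $\Phi\alpha$ is special. So $r_-\le r_+$, and $\Phi\alpha$ contains a generator with $\cs_\pi\ge r_--o(1)$. Hence there is a perturbed instanton $A_n$ on $Z_n$ whose incoming limit has $\cs_\pi\le r_++o(1)$ and whose outgoing limit has $\cs_\pi\ge r_--o(1)$.

The function $\cs_\pi$ is monotone on the cylindrical ends. On the compact part we use the Chern-Weil formula. If the perturbations are small enough, depending on $n$, we obtain
\[
\|F_{A_n}\|^2_{L^2(Z_n)}\le8\pi^2(r_+-r_-)+1,\qquad \|F^+_{A_n}\|_{L^\infty(Z_n)}\le\tfrac1n,
\]
and
\[
r_--\tfrac1n\le\cs(A_n|_{Y'})\le r_++\tfrac1n
\]
for each copy $Y'$ of $Y$ in the blocks.

On one of the $n$ blocks the energy is $O(1/n)$. Applying (U) to these blocks gives a flat connection on $W^m$ with value in $[r_-,r_+]$. So there are chains of every length with value in this interval. Since $\Hom(\pi_1(W),SU(2))$ is compact, a diagonal argument gives an infinite one.
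\end{proof}

If $Y$ is a homology sphere and $\rr(Y)\notin\Z$, we can take product cobordisms, and the resulting chain is essential. The next argument also covers integer values.

\begin{thm}\label{essential}
If $Y$ is a homology sphere and $r=\rr(Y)<\infty$, then there is an essential chain with value $r$.
\end{thm}
\begin{proof}
We claim that, for each $n$, there is a flat connection on $W^{2n}$ with value $r$ which is irreducible on the middle copy of $Y$. Suppose this fails for some $n$.

For $T\ge1$, let $Z_T$ be $W^{2n}$ with a neck $[0,T]\times Y$ inserted in the middle. It is negative definite with $b_1=0$. We use the same perturbation $\pi$ on the ends and on the neck. Consider instantons on $Z_T$ between generators of $\overline C=F_{r+\delta}/F_{r-\delta}$. These generators have $\cs_\pi=r+o(1)$. So the instantons have energy $o(1)$, uniformly in $T$, and there is no bubbling.

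By (U) applied to unit cylinders, each slice on the ends or on the neck is close to a flat connection. The trivial connection is isolated among flat connections on $Y$. Hence the ends stay near irreducible flat connections. The neck stays either near irreducible flat connections or near the trivial connection. In the latter case we say that the instanton has \emph{trivial type}. This condition is open and closed in the moduli space parametrized by $T$, and it is preserved by breaking along the ends.

For $T=1$ and small perturbations, all these instantons have trivial type. Otherwise (U) would give the flat connection in the claim.

Fix small perturbations on the two halves which make their irreducible moduli spaces regular. Then for large $T$ there is no instanton of trivial type and index zero. Indeed, a sequence of them with $T\to\infty$ would break along the trivial connection on the neck. The limits on the two halves have irreducible outer limits, so their indices are non-negative. The stabilizer of the trivial connection contributes $3$ to the total index, which is a contradiction.

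Join these two choices by a generic path of small perturbations. Counting instantons of trivial type and index $-1$ in this family gives a null-homotopy of the map induced on $\overline C$ by $\Phi=\Phi_{Z_1}$. By \eqref{defr} there is a special $\alpha\in F_{r+\delta}$, and it is a cycle in $\overline C$. So $\Phi\alpha$ differs by a boundary from an element of $F_{r-\delta}$. That element is special by Lemma \ref{special}, which contradicts \eqref{defr}. This proves the claim.

Suppose that one of these flat connections is trivial on a copy of $Y$ on each side of the middle. Repeating the segment between the two copies gives an essential chain. Otherwise we have arbitrarily long chains of value $r$ all of whose slices are irreducible. The irreducible $SU(2)$-representations of a homology sphere form a compact set, so a diagonal argument finishes the proof.
\end{proof}

\section{Reduction modulo primes}\label{Red}

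In this section $(X,Y)$ is arbitrary, and we assume that there is an essential chain with value $r\in\R/\Z$.

\subsection{Periodic chains in positive characteristic}

We use Hrushovski's theorem in the following form.

\begin{thm}[\cite{Hr}, {\cite[Theorem 0.1]{V}}]\label{Hru}
Let $c_0,c_1\colon C\to F$ be dominant morphisms of irreducible varieties over $\Fb$, with $F$ defined over $\F_q$. For every large $n$ there is $z\in C(\Fb)$ with $c_1(z)=\Fr_{q^n}(c_0(z))$.
\end{thm}

\begin{thm}\label{modp}
There is $\xi\in K_3(\Qb)$ with $\hat c(\xi)=r$ and with the following property. For all but finitely many $p$, and every place $\p$ above $p$, there are $j\ge1$ and $\bar\rho\colon\pi_1(X_j)\to SL_2(\Fb)$ such that
\begin{itemize}
\item $\bar\rho|_{\pi_1(Y)}$ is irreducible and has class $\xi_\p$;
\item $\bar\rho$ kills a loop which meets the lift of $Y$ once.
\end{itemize}
\end{thm}
\begin{proof}
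For a compact connected manifold $M$, write $\mathcal R(M)=\Hom(\pi_1(M),SL_2)$. This is an affine scheme of finite type over $\Z$, whose coordinates are matrix entries. Call a set of indices \emph{large} if it has positive upper density. If a finite union is large, then so is one of its members.

\emph{Step 1: a dominant correspondence.} Let $(\rho_n)$ be the essential chain, with slices $x_n$. Choose a closed subset $F\subset\mathcal R(Y)_{\Qb}$ which is minimal subject to the condition that
\[
I=\{n\mid x_n\text{ is irreducible and }x_n\in F(\C)\}
\]
is large. Then $F$ is irreducible, and the $x_n$ indexed by any large subset of $I$ are dense in $F$.

Let $\kappa$ be the upper density of $I$. The elements of $I$ followed by a gap longer than $2/\kappa$ have upper density at most $\kappa/2$. So there is $m\ge1$ for which $I'=\{n\in I\mid n+m\in I\}$ is large. For $n\in I'$, the segment $(\rho_n,\dots,\rho_{n+m-1})$ is a point of $\mathcal R(W^m)$ whose two boundary restrictions lie in $F$. Some irreducible component $C$ of the preimage of $F\times F$ contains these segments for a large set of $n$. Both restriction maps $c_0,c_1\colon C\to F$ are then dominant.

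A non-abelian subgroup of $SU(2)$ contains a commutator of trace different from $2$. So there is a commutator $\gamma\in\pi_1(Y)$ whose trace is not identically $2$ on $F$. Replace $F$ by a non-empty smooth open subset on which $\tr\gamma\ne2$, and replace $C$ by its part over the new $F\times F$. The maps remain dominant, and $F(\C)$ still contains some $x_n$.

\emph{Step 2: the class $\xi$.} For $\sigma\in\operatorname{Gal}(\Qb/\Q)$, the conjugate variety $\sigma F$ is irreducible, so $(\sigma F)(\C)$ is connected. Hence $\hat c(\sigma[x])$ does not depend on $x\in F(\Qb)$. By (K2), the class $\xi=[x]\in K_3(\Qb)$ does not depend on $x$ either. Since $F(\C)$ contains some $x_n$, we have $\hat c(\xi)=r$.

\emph{Step 3: reduction.} Extend $F$ and $C$ to locally closed subschemes of the representation schemes over $\mathcal O_L[1/M]$, for a number field $L$ and an integer $M$. After enlarging $M$, we may assume the following (\cite[\S9]{EGA}). The scheme $F$ is smooth, and $\tr\gamma-2$ is invertible on it. All geometric fibers of $F$ and $C$ are irreducible, and $c_0,c_1$ are dominant on every fiber.

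Let $\p$ lie above a prime $p\nmid M$. Theorem \ref{Hru} gives $z\colon\pi_1(W^m)\to SL_2(\Fb)$ with $c_0(z)\in F(\Fb)$ and $c_1(z)=\Fr(c_0(z))$. Here $\Fr$ raises all matrix entries to a fixed power of $p$. Choose $a\geq1$ with $\Fr^a(z)=z$. The representations $z,\Fr(z),\dots,\Fr^{a-1}(z)$ fit together to a chain of length $j=ma$ whose first and last slices are equal. This defines $\bar\rho$.

Its restriction to $\pi_1(Y)$ is $c_0(z)$, which is irreducible because $\tr\gamma\ne2$. Since $F$ is smooth and $\mathcal O_\p$ is henselian, $c_0(z)$ lifts to a point of $F(\mathcal O_\p)$. This lift has class $\xi$ by Step 2. By (K1), $c_0(z)$ has class $\xi_\p$.
\end{proof}

\subsection{Choice of primes}

The next lemma is a standard argument in Kummer theory; compare \cite{Ba}. We include the proof because we need several primes $\ell$ at once.

\begin{lem}\label{cheb}
Let $\eta\in K_3(\Qb)$ be zero or of infinite order, and let $d\ge3$. For infinitely many primes $p\equiv1$ mod $d$, there is a place $\p$ above $p$ such that $\eta_\p$ has order prime to $d$.
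\end{lem}
\begin{proof}
For $\eta=0$ this is Dirichlet's theorem. Otherwise, choose a number field $L\supset\mu_d$ such that $\eta$ comes from $K_3(\mathcal O_L[1/d])$. Let $\mathcal G$ be the \'etale fundamental group of this ring. Let
\[
\chi=(\chi_\ell)\colon\mathcal G\to\prod_{\ell\mid d}\Z_\ell^\times
\]
be the cyclotomic character. It is an open map. Put $\mathcal H=\ker\chi$. By (K3), the Chern classes of $\eta$ have infinite order. Represent them by continuous cocycles $f_\ell\colon\mathcal G\to\Z_\ell(2)$, and put $f=(f_\ell)$.

The restriction of $f_\ell$ to $\mathcal H$ is a homomorphism, and it is non-zero. For otherwise $f_\ell$ would factor through the abelian group $\mathcal G/\mathcal H$. We would then have
\[
(\chi_\ell(g)^2-1)f_\ell(g')=(\chi_\ell(g')^2-1)f_\ell(g)\quad\text{for all }g,g',
\]
and the class of $f_\ell$ would be torsion. Therefore $f(\mathcal H)$ is an open subgroup of $\prod_{\ell\mid d}\Z_\ell$.

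The open set $f^{-1}(f(\mathcal H))$ contains the identity. So it contains an element $g$ with $\chi_\ell(g)^2\ne1$ for all $\ell\mid d$. Multiplying $g$ by an element of $\mathcal H$, we may assume $f(g)=0$. Every $\varphi$ close to $g$ then satisfies
\[
f_\ell(\varphi)\in(\chi_\ell(\varphi)^2-1)\Z_\ell\quad\text{for all }\ell\mid d.
\]
By Chebotarev's theorem, infinitely many primes $v$ of $L$ of degree one have such a $\varphi$ as a Frobenius element. Their residue characteristics are $1$ mod $d$, since $\mu_d\subset L$. The Chern class of the reduction of $\eta$ at $v$ is the class of $f_\ell(\varphi)$ in $H^1(\F_p,\Z_\ell(2))=\Z_\ell/(\chi_\ell(\varphi)^2-1)$, which is zero. By (K3), this reduction has order prime to $d$. Take $\p$ above $v$.
\end{proof}

\subsection{Unitary representations}

Write $\Lc$ and $\Lf$ for the two sets of Chern-Simons values attached to $(X,Y)$.

\begin{thm}\label{lift}
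Let $\xi$ be as in Theorem \ref{modp} and let $t\in\Q/\Z$. If $t=r$, or if $\xi$ has infinite order, then $t\in\Lc\cap\Lf$.
\end{thm}
\begin{proof}
Let $\tau$ be the torsion class with $\hat c(\tau)=t$. By (K2), $\xi-\tau$ is zero or has infinite order. Let $d$ be a common multiple of $60\ord(t)$ and of the numbers $e(Y')$, where $Y'$ runs over the connected double covers of $Y$. Apply Lemma \ref{cheb} to $\xi-\tau$, choosing $p$ large enough for Theorem \ref{modp}. Let $\bar\rho$ be the resulting representation and $Q$ its finite image. By \eqref{tors},
\[
\beta_\p\big[\bar\rho|_{\pi_1(Y)}\big]=\beta_\p(\xi_\p)=t+y,
\]
where $y$ has order prime to $d$. Choose $u\ge1$ with $u\equiv1$ mod $d$ and $uy=0$.

\emph{The set $\Lc$.} The group $Q$ lies in a perfect group $S=SL_2(\F_q)$. All unitary representations of $S$ are special unitary, and $c_2$ is additive on them. Write the Brauer lift of $S$ as $B'-B''$, and let $P$ be the regular representation. Since $|S|$ kills $H^4(S;\Z)$, the faithful representation
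\[
uB'\oplus u(|S|-1)B''\oplus|S|P
\]
has second Chern class $u\,c_2(B)$. Its composite with $\bar\rho$ has finite non-abelian image and Chern-Simons value $u(t+y)=t$.

\emph{The set $\Lf$.} The group $Q$ is irreducible and $p>5$. By Dickson's theorem (\cite[Chapter 3, Theorem 6.17]{Su}) there are two cases.

(i) The order of $Q$ is prime to $p$, and $Q$ is binary dihedral or has order $24$, $48$ or $120$. The Brauer lift then gives an irreducible $SU(2)$-representation of $\pi_1(X_j)$ with value $t+y$. If $|Q|$ divides $240$, then $240(t+y)=0$. If $Q$ is binary dihedral, then $2(t+y)$ is the value of a reducible representation on a connected double cover of $Y$, so $2d(t+y)=0$. In both cases $y=0$, by the choice of $d$.

(ii) After conjugation, $Q$ is $SL_2(\F_q)$ for a power $q$ of $p$, or is generated by $SL_2(\F_q)$ and $\diag(\nu,\nu^{-1})$, where $\nu^2$ generates $\F_q^\times$. Let $D\subset Q$ be the subgroup of monomial matrices. It is binary dihedral of order prime to $p$, and it contains the quaternion group $Q_8$. Since $q\equiv1$ mod $d$,
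\[
[Q:D]=q(q+1)/2\equiv1\mod\ord(t).
\]
Put $H=\bar\rho^{-1}(D)$. This subgroup contains a loop meeting $Y$ once. So the preimage of $Y$ in the corresponding cover of $X_j$ is dual to the primitive class. This preimage covers $Y$ with degree $[Q:D]$. Thus the Brauer lift $B\colon D\to SU(2)$ gives a representation of $H$ with value $[Q:D](t+y)$.

Since $u$ is odd, there is an endomorphism of $D$ which raises diagonal matrices to the $u$-th power and fixes $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $B_u$ be its composite with $B$. The character of $B_u$ is $g\mapsto\tr B(g^u)$. So $B_u$ is the Adams operation $\psi^uB$, and $c_2(B_u)=u^2c_2(B)$. Since $u\equiv1$ mod $4$, the representations $B_u$ and $B$ agree on $Q_8$, so $B_u$ is irreducible. The representation $B_u\circ\bar\rho$ of $H$ has value $u^2[Q:D](t+y)=t$.
\end{proof}

\section{Proof of main theorems}\label{Proofs}

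\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{knotW} and Theorem \ref{essential} give an essential chain with value $r$. If $r$ is rational, apply Theorem \ref{lift} with $t=r$. If $r$ is irrational, then $\xi$ has infinite order because $\hat c(\xi)=r$. So Theorem \ref{lift} applies to every $t\in\Q/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep} and Corollary \ref{cor}]
Part (1) follows from Theorems \ref{essential} and \ref{modp}. The image of $\bar\rho$ is finite and contains the non-trivial perfect group $\bar\rho(\pi_1(Y))$. So it is not solvable. It is a subquotient of the finite quotient of $G(K)$ by the normal core of $\ker\bar\rho$. This proves (2).

This finite quotient has an irreducible unitary representation of dimension $N\ge2$. Since $H_1(G(K);\Z)=\Z$, we can twist by a character to make the determinant trivial. This proves (3).

For the corollary, suppose $h(Y)\ne0$. After reversing the orientations of $K$ and $Y$ if necessary, we have $h(Y)<0$. Then $r_0(Y)<\infty$, and (2) applies.
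\end{proof}

\begin{lem}\label{cap}
Every rational homology $3$-sphere admits a negative definite cobordism to an integral homology $3$-sphere.
\end{lem}
\begin{proof}
A $2$-handle attached along a knot has a rational self-intersection $f$. By changing the framing, we can give $f$ any value in one class modulo $\Z$. Up to sign, this class is the self-linking number of the knot. If $f<0$, the cobordism is negative definite and the order of $H_1$ is multiplied by $|f|$. So if some class has non-zero self-linking, we can take $-1<f<0$ and decrease the order.

Suppose that $H_1\neq0$ and all self-linking numbers vanish. Then there are classes $x,x'$ with linking number $1/2$. Attach a handle along $x$ with $f=-1$. The order is unchanged, and the self-linking number of $x'$ becomes $\pm1/4$. So the first step applies again. We conclude by induction on the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
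Lemma \ref{knotW} and Theorem \ref{sandwich} give an infinite chain with value $r\in[r_-,r_+]$. Since $r\notin\frac1{e(Y)}\Z$, all its slices are irreducible. Part (1) now follows from Theorems \ref{modp} and \ref{lift} as above. For (2), two of the slices $x_0,\dots,x_l$ are conjugate. The segment between them gives the required representation. The last assertion follows from Lemma \ref{cap}, since $r_->0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
If the homology sphere $Y$ separated $X$, it would bound a negative definite manifold. This would give $\rr(Y)\ge\rr(S^3)=\infty$.

Now let $Y$ be a non-separating rational homology sphere. Perform surgery on loops in $W$ which form a basis of $H_1(W;\Q)$. This gives a pair $(X',Y)$ whose cobordism is negative definite with $b_1=0$. So Assumption \ref{assW} holds, and the proofs above apply to $(X',Y)$. There is a surjection $\pi_1(X)\to\pi_1(X')$ compatible with $\pi_1(Y)$ and with the maps to $\Z$. Pulling back subgroups and representations gives the result for $X$.
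\end{proof}

\section{Examples and Applications}\label{Ex}

\subsection{Seifert hypersurfaces of 2-knots}

\begin{ex}
Let $Y=Y_0\#M$, where $Y_0$ is a homology sphere and $M$ is a connected sum of lens spaces and copies of $S^1\times S^2$. Negative definite plumbings and copies of $S^1\times D^3$ give admissible cobordisms with $Y_\pm=Y_0$. So Theorem \ref{general} holds with $r=\rr(Y_0)$, provided this number is finite and is not a multiple of $1/e(M)$.
\end{ex}

\begin{ex}\label{trefoil}
Let $Y$ be the $a/b$-surgery on the right-handed trefoil, where $a,b$ are coprime and $0<a\le b$. Let $n$ be the integer part of $b/a$. By \cite[Lemma 2.6]{OS}, there are admissible cobordisms whose ends $Y_+$ and $Y_-$ are the $1/n$- and $1/(n+1)$-surgeries. These are $-\Sigma(2,3,6n-1)$ and $-\Sigma(2,3,6n+5)$. By \cite[Corollary 1.4]{NST}, for $\rr=r_s$ we have
\[
[r_-,r_+]=\left[\frac1{24(6n+5)},\ \frac1{24(6n-1)}\right].
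\]
The manifold $Y$ is Seifert fibered over $S^2$ with three singular fibers. So it has finitely many irreducible $SU(2)$-characters. Suppose $a<24(6n-1)$, and let $K$ be any $2$-knot with Seifert hypersurface $Y$. Then some $G_j(K)$ has an irreducible $SU(2)$-representation with value in this interval.

Such $2$-knots exist for every odd $a$. Indeed, $Y$ is then the double branched cover of a knot, and so it is the closed fiber of the $2$-twist spin of that knot (\cite{Z}).
\end{ex}

\begin{ex}
Let $Y=S^3_{1/2}(5_2^*)$. By \cite{MNT}, the value $r_0(Y)$ is attained by a unique representation, and this representation has a Galois conjugate of non-zero volume. So the class $\xi$ has infinite order. Theorem \ref{lift} gives $\Lc_K=\Lf_K=\Q/\Z$ for every $2$-knot with Seifert hypersurface $Y$. This does not depend on the conjectured irrationality of $r_0(Y)$.
\end{ex}

\subsection{Proof of Theorem \ref{sharp}}

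Let $J$ be the positive version of the knot $5_2$, and let $J'$ be its untwisted positive Whitehead double. Put $Y=S^3_1(J')$. The knot $J'$ is quasipositive and not slice (\cite{Ru}). Hence $h(Y)<0$, by \cite[Corollary 1.5 and Section 9]{BS}.

Let $E$ be the exterior of $J'$. It contains the exterior $E_J$ of $J$, bounded by a torus $T$. The $+1$-surgery on one component of the positive Whitehead link turns the other into a trefoil. So $Y=E_J\cup_TE'$, where $E'$ is a trefoil exterior. The meridian $\mu$ and longitude $\lambda$ of $J$ are the longitude and meridian of the trefoil, respectively. Let $\phi$ be the Dehn twist along $T$ in the direction $\mu$, supported in a collar of $T$ in $E_J$.

The next lemma is an instance of Litherland's deform-spinning (\cite{Li}).

\begin{lem}\label{spin}
There is a fibered $2$-knot $K\subset S^4$ with closed fiber $Y$ such that $X(K)$ is the mapping torus of $\phi\colon Y\to Y$.
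\end{lem}
\begin{proof}
Let $N$ be the mapping torus of $\phi|_E$. The first homology of $\partial N$ is generated by the meridian $\mu'$ and longitude $\lambda'$ of $J'$ and by the circle direction $t$. Write $N(\gamma)$ for the filling by $T^2\times D^2$ which kills $\gamma$. The mapping torus of $\phi\colon Y\to Y$ is $N(\mu'+\lambda')$.

The Whitehead pattern has winding number zero. So there is a map $f\colon E\to S^1$ which is the meridian coordinate on $\partial E$ and is the base point near $E_J$. Outside $E_J$ the manifold $N$ is a product with $S^1$. Rotating the circle factor by $f$ gives a diffeomorphism $N(\mu'+\lambda')\cong N(t+\mu'+\lambda')$.

Regard $E$ as the exterior of a knotted arc in $B^3$. Then $\partial E$ is a union of annuli $A\subset\partial B^3$ and $A'$. Let $\phi'$ be the composite of $\phi$ with a boundary-parallel Dehn twist in the direction $\pm(\mu'+\lambda')$. For a suitable sign, the mapping torus of $\phi'|_E$ is $N$, with boundary circle direction $t+\mu'+\lambda'$. Extend $\phi'$ over $B^3$ by the identity. By Cerf's theorem, the union of its mapping torus with $S^2\times D^2$ is $S^4$. The arc sweeps out a $2$-knot $K$ with exterior $N\cup(A\times D^2)$. Hence
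\[
X(K)=N\cup(\partial E\times D^2)=N(t+\mu'+\lambda'),
\]
and $A'\times D^2$ is the copy of $S^1\times D^3$ added by the surgery. On $\partial E\times D^2$, the fibration with fiber $Y$ is the projection to the meridian circle, up to sign. So $A'\times D^2$ meets each fiber in a ball, and $K$ is fibered.
\end{proof}

Let $\rho\colon\pi_1(Y)\to SL_2(\C)$ be non-trivial. Then $\rho$ is irreducible on both $E_J$ and $E'$. Indeed, a reducible representation of a knot group kills the longitude. It would then kill the meridian, and hence the whole group, of the other side. Repeating the argument would show that $\rho$ is trivial.

We use Riley's coordinates (\cite{Ri}). We have
\[
\pi_1(E_J)=\langle a,b\mid wa=bw\rangle,\qquad w=ab^{-1}aba^{-1}b.
\]
Here $a=\mu$, and $\lambda^{\pm1}=\overline wwa^{-4}$, where $\overline w$ is $w$ read backwards. After conjugation,
\[
\rho(a)=\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad \rho(b)=\begin{pmatrix}M&0\\2-z&M^{-1}\end{pmatrix}.
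\]
Put $m=M^2$ and $x=m+m^{-1}$. The first row of $\rho(w)$ is
\[
w_{11}=(z-1)^2m-(z-2)z^2,\qquad w_{12}=(z-1)(z-m)/M.
\]
The group relation is $w_{11}=(M-M^{-1})w_{12}$. The upper left entry of $\rho(\overline wwa^{-4})$ is $L=-M^{-4}w_{12}(M)/w_{12}(M^{-1})$. Moreover, one of $\lambda^6\mu^{\pm1}$ is central in the trefoil group, so its image is $\pm1$. Thus
\begin{equation}\label{riley}
z(z-1)(z-x)=1,\qquad L=\frac{m-z}{m^2(mz-1)},\qquad m=L^{\pm12}.
\end{equation}
The denominator is non-zero, since $(z-m)(z-m^{-1})=z/(z-1)$. We treat both signs in \eqref{riley}.

Consider a solution with $|m|=1$ and $m\ne1$. If $m=-1$, then $L=1$, which is impossible. So $m$ is not real and $-2<x<2$. From $|L|=1$ we get $|z-m|=|z-\bar m|$, so $z$ is real. If $0<z<1$, then $x=z+1/(z(1-z))>4$. Hence $z(z-1)>0$, and so $z(z-1)(z+2)>1$. This gives
\begin{equation}\label{range}
2\cos\tfrac{6\pi}7<z<2\cos\tfrac{4\pi}7\qquad\text{or}\qquad z>2\cos\tfrac{2\pi}7 .
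\end{equation}

\begin{lem}\label{infinite}
The element $\rho(\mu)$ has infinite order.
\end{lem}
\begin{proof}
Suppose not. Since $\rho(\mu)$ is not central, $m$ is a root of unity different from $1$. By \eqref{riley}, $z$ is an algebraic integer, and both $z$ and $z-1$ are units. All Galois conjugates of $z$ satisfy \eqref{range}. So all conjugates of the algebraic integer $\kappa=1+1/z$ lie in $(2\cos\frac{5\pi}7,2\cos\frac\pi7)$.

By Kronecker's theorem, $\kappa$ is conjugate to $2\cos(2\pi/n)$ for some $n$. The upper bound gives $2\le n\le13$. The lower bound leaves $n=3,4,6,10$. In the first three cases $z$ would be rational, and then $z$ and $z-1$ cannot both be units. If $n=10$, then $z^2-z=1$ and $x=z-1$. So $m$ is a primitive fifth root of unity, and $L=-m$. Then $L^{\pm12}=m^{\pm2}\ne m$, which contradicts \eqref{riley}.
\end{proof}

\begin{lem}\label{MB}
The $SU(2)$ Chern-Simons functional of $Y$ is Morse-Bott, and its irreducible critical set is a union of circles.
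\end{lem}
\begin{proof}
Let $\rho$ be a non-trivial $SU(2)$-representation. Then \eqref{range} holds. A class in $H^1(Y;\operatorname{ad}\rho)$ gives a first order deformation of $\rho$. We can put it in Riley's form on $E_J$. The image of the central element of $\pi_1(E')$ remains $\pm1$, so all three equations \eqref{riley} hold to first order. Put
\[
v=z(z-1)>0,\qquad P_1=z\big(v(5z-4)+2\big),\qquad P_2=v^2+2z-1 .
\]
Differentiating \eqref{riley} and eliminating $\dot z$ gives
\[
P_2\,\dot L/L=-P_1\,\dot m/m,\qquad\dot m/m=\pm12\,\dot L/L .
\]

We have $P_1-P_2=zv(4z-3)+1>0$. If $z>1$, then $P_1>P_2>0$. Otherwise $z<-0.4$ and $v>0.56$. Then $P_1>|z|$, and so $12P_1>1+2|z|>-P_2$. In both cases $|P_2|<12P_1$. Hence $\dot L=\dot m=0$. Since $m\ne\pm1$, the second equation in \eqref{riley} gives $\dot z=0$. So the deformation is trivial on $E_J$.

In the same coordinates for the trefoil, the group relation is $z=x+1$. So a deformation on $E'$ is determined by the eigenvalue $L^{\pm1}$ of its meridian, and it is trivial too. By the Mayer-Vietoris sequence, $H^1(Y;\operatorname{ad}\rho)\cong H^0(T;\operatorname{ad}\rho)\cong\R$. This is the tangent space of the embedded circle obtained by conjugating $\rho|_{\pi_1(E')}$ by the centralizer of $\rho(\pi_1(T))$.
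\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $K$ as in Lemma \ref{spin}. By Lemma \ref{MB}, it remains to consider representations $\rho\colon G_j(K)\to SL_2(\C)$. The group $G_j(K)$ is generated by $\pi_1(Y)$ and an element $g$. This element commutes with $\pi_1(E_J)$ and acts on $\pi_1(E')$ as conjugation by $\mu^{\pm j}$.

Suppose that $\rho$ is non-trivial on $\pi_1(Y)$. Irreducibility on $E_J$ gives $\rho(g)=\pm1$. Irreducibility on $E'$ then gives $\rho(\mu)^j=\pm1$, which contradicts Lemma \ref{infinite}. So $\rho$ is trivial on $\pi_1(Y)$, and its image is cyclic.
\end{proof}

\begin{rem}\label{gap}
According to \cite[Theorem 1.7]{T}, the count $l$ is finite in the Morse-Bott case. So Theorem \ref{sharp} is incompatible with Theorems 1.7 and 1.8 of \cite{T} taken together. The difficulty appears to lie in the proof of \cite[Theorem 7.3]{T}. There an instanton of small energy is compared with a critical point of the perturbed functional, using a constant independent of the perturbation. Such a constant is not available along a critical manifold of positive dimension. In our example, the monodromy rotates each critical circle through an irrational multiple of $\pi$. The pigeonhole argument is valid when the critical level is finite, as in Theorem \ref{general}(2).
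\end{rem}

\end{document}
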